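\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mthm}{Theorem}
\newtheorem{mrem}{Remark}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tail}{\operatorname{Tail}}

\begin{document}
\title[Fractional p-equations in epigraphs]{Monotonicity and uniqueness of solutions for fractional p-equations in epigraphs with continuous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
(-\Delta)_p^s u=f(u)\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
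\]
where $\Omega$ is an epigraph, $0<s<1$, $1<p<\infty$, and $f$ is continuous, positive on $(0,\mu)$ and nonpositive beyond $\mu$.

We first find the optimal power of vanishing of $f$ at $0$ that forces solutions with arbitrary exterior data in $[0,\mu]$ to approach $\mu$ far from the boundary. For zero exterior data we bound the rate of approach from both sides. We then prove that every uniformly continuous epigraph carries exactly one solution with supremum $\mu$, and that this solution is strictly monotone. It is the only bounded solution if $f(t)\geq c\,t^{(p-1)(1+sp/n)}$ near $0$. No monotonicity of $f$ near $\mu$ is assumed: the sliding method is replaced by the convexity of the energy in the heights of the level sets. Finally, we show that uniqueness can fail in an epigraph that satisfies only a uniform two-sided ball condition.
\end{abstract}
\maketitle
{\small {\bf Keywords:} Fractional p-Laplacian, epigraphs, asymptotic behavior, monotonicity, uniqueness, level sets.

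{\bf 2020 MSC} Primary: 35R11; Secondary: 35A02, 35B40, 35B51.}

\section{Introduction}

Let $n\geq2$, $0<s<1$ and $1<p<\infty$. This paper is concerned with the problem
\begin{equation}\label{P}\begin{cases}
(-\Delta)_p^s u(x)=f(u(x)), &x\in\Omega,\\
u(x)>0, &x\in\Omega,\\
u(x)=0, &x\in \R^n\setminus \Omega,
\end{cases}\end{equation}
in the epigraph of a continuous function $\varphi:\R^{n-1}\to\R$,
\[
\Omega=\{x=(x',x_n)\mid d(x)>0\},\qquad d(x):=x_n-\varphi(x').
\]
We absorb the normalizing constant of the operator into $f$ and write
\[
\cL u(x)=(-\Delta)_p^su(x)=P.V.\int_{\R^n}G(u(x)-u(y))K(x-y)\,dy,
\]
where $G(t)=|t|^{p-2}t$ and $K(z)=|z|^{-n-sp}$.

Solutions are understood in the weak sense and belong to $\cX:=L^\infty(\R^n)\cap W^{s,p}_{loc}(\R^n)$. With the abbreviation $\delta u=u(x)-u(y)$, the inequality $\cL u\leq g$ in $U$ means that
\[
\langle\cL u,\xi\rangle:=\frac12\iint G(\delta u)\,\delta\xi\,K(x-y)\,dxdy\leq\int g\,\xi\,dx
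\]
for all nonnegative $\xi\in\cX$ with bounded support that vanish outside $U$. For an epigraph it is enough to take $\xi\in C_0^\infty(\Omega)$, as one sees by translating upward and mollifying. When $p\geq2$, bounded pointwise solutions of \eqref{P} in $C^{1,1}_{loc}(\Omega)\cap C(\R^n)$ are weak solutions, by the Caccioppoli inequality for $(u-\ve)^+$.

The classical hypotheses on $f$ are the following.
\begin{itemize}
\item[(a)] $f>0$ on $(0,\mu)$ and $f\leq0$ on $[\mu,\infty)$, for some $\mu>0$.
\item[(b)] $f(t)\geq c_0t$ near $0$, for some $c_0>0$.
\item[(c)] $f$ is nonincreasing on a left neighborhood of $\mu$.
\end{itemize}
For Lipschitz $f$ and $\varphi$, they imply that the bounded solution is unique and increasing in $x_n$. This is due to Berestycki, Caffarelli and Nirenberg \cite{BCN} for the Laplacian, and to Dipierro, Soave and Valdinoci \cite{DSV} for the fractional Laplacian. Recently, Berestycki, Graham, Wei and Wu \cite{BGWW} treated $p=2$ with bistable $C^{1,\gamma}$ nonlinearities having nondegenerate zeros. They proved uniqueness in Lipschitz epigraphs bounded from below, and uniqueness of the solution that tends to $\mu$ when $\nabla\varphi$ and $D^2\varphi$ are bounded.

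For $p\geq2$ and continuous $f$ satisfying (a)--(c), Liu and Chen \cite[Theorem 4]{LC} stated monotonicity and uniqueness in epigraphs with a uniform two-sided ball condition. Their proof also uses that $\dist(x,\partial\Omega)\to\infty$ uniformly as $d(x)\to\infty$. This property is equivalent to
\begin{equation}\label{G}
|\varphi(x')-\varphi(y')|\leq L(1+|x'-y'|)\quad\text{for all }x',y'\in\R^{n-1},
\end{equation}
for some $L>0$, and Theorem \ref{T4} below shows that it cannot simply be omitted. Every uniformly continuous function satisfies \eqref{G}.

Our aim is to remove (c), to weaken (b), and to cover all $p>1$ and rough graphs. Throughout, $f$ is only continuous, and
\[
F(t)=\int_0^tf,\qquad q_*=(p-1)\Big(1+\frac{sp}{n}\Big).
\]
In place of (b) we use
\begin{itemize}
\item[(b$'$)] for every $q>q_*$ there are arbitrarily small $t>0$ with $F(t)\geq t^{q+1}$.
\end{itemize}
This holds if $f(t)\geq c\,t^{q_*}$ near $0$. In particular, it follows from (b) when $p\geq2$.

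We begin with the behavior of solutions far from the boundary.

\begin{mthm}\label{T1}
Assume \eqref{G}, (a) and (b$'$). Let $u\in\cX$ satisfy $\cL u=f(u)$ and $u>0$ in $\Omega$, and $0\leq u\leq\mu$ in $\R^n\setminus\Omega$. Then $u\leq\mu$, and $u(x)\to\mu$ uniformly as $d(x)\to\infty$.

The exponent $q_*$ is optimal: for $f(t)=t^q(1-t)$ with $q>q_*$, there are a convex cone $\Omega$ and such a function $u$ that tends to $0$ at infinity.
\end{mthm}

For solutions whose supremum is $\mu$, even (a) can be relaxed to
\begin{itemize}
\item[(a$'$)] $f(0)\geq0=f(\mu)$, $f\geq0$ on $[t_1,\mu]$ for some $t_1<\mu$, and $F<F(\mu)$ on $[0,\mu)$.
\end{itemize}
This includes ignition nonlinearities and bistable ones with $F(\mu)>0$. For $\sigma>0$, let $T(\sigma)$ be the largest maximum point of $F(t)-\sigma t$ on $[0,\mu]$. Then $T$ is nonincreasing, and $T(\sigma)\to\mu$ as $\sigma\to0$.

\begin{mthm}\label{T2}
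Assume \eqref{G} and (a$'$). There are $c,C>0$ such that every solution of \eqref{P} with $\sup u=\mu$ satisfies
\[
T\big(C\,d(x)^{-sp}\big)\leq u(x)\leq T\big(c\,d(x)^{-sp}\big)\quad\text{whenever }d(x)\geq C.
\]
\end{mthm}

For example, if $f(t)$ is comparable to $(\mu-t)^\gamma$ near $\mu$, then $\mu-u$ is comparable to $d^{-sp/\gamma}$ for large $d$.

These two results lead to our main theorem.

\begin{mthm}\label{T3}
Let $0<s<1$ and $1<p<\infty$. Assume that either
\begin{itemize}
\item[(i)] $\varphi$ is uniformly continuous, or
\item[(ii)] \eqref{G} holds and $\Omega$ satisfies the uniform two-sided ball condition.
\end{itemize}
If $f$ is continuous and satisfies (a), or merely (a$'$), then \eqref{P} has exactly one solution with $\sup u=\mu$, and this solution is strictly increasing in $x_n$ in $\Omega$.

If $f$ satisfies (a) and (b$'$), it is the only bounded solution of \eqref{P}.
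\end{mthm}

\begin{mrem}
By uniqueness, the solution inherits all the symmetries of $\Omega$. In a half space it depends on $x_n$ only. Thus \cite[Theorem 5]{LC} also holds for all $p>1$, without (c), and with (b$'$) in place of (b).
\end{mrem}

Let us explain how (c) is avoided. The sliding method compares two solutions $u$ and $v$ at the same \emph{point}. Far from the boundary it needs a sign for $f(u)-f(v)$, and this is what (c) provides. We compare them at the same \emph{level}. A function that increases in $x_n$ is described by the height $h(x',t)$ at which it takes the value $t$. In terms of $h$, the potential energy is linear and the Gagliardo energy is convex. If the level sets of $u$ and $v$ are moved toward each other by equal amounts, $f$ cancels exactly.

For quadratic non-local energies, this convexity was used by Alberti and Bellettini \cite{AB}, and by Carlen, Carvalho, Esposito, Lebowitz and Marra \cite{CCELM} to prove uniqueness of monotone fronts. The work here lies in localizing it, since the energies are infinite and the gap between the level sets is not known to be bounded. Theorem \ref{T2} shows that the gap grows at most linearly. It also yields a scale invariant H\"older estimate, however strongly $f$ oscillates near $\mu$. With these two facts, the cost of a cut-off is small compared with the long-range interaction with the boundary.

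Finally, one would like to have Theorem \ref{T3} in every epigraph. This is false, even under (a)--(c).

\begin{mthm}\label{T4}
Let $p=2$, $0<s<1$ and $n\geq5$. There are a smooth concave $f$ satisfying (a)--(c) and a smooth $\varphi$, whose epigraph satisfies the uniform two-sided ball condition, such that \eqref{P} has uncountably many bounded solutions in $C^\infty(\Omega)\cap C^s(\R^n)$.
\end{mthm}

For the Laplacian, examples of non-uniqueness in epigraphs, also obtained from a slab by sub- and supersolutions, are due to Ji and Wang \cite{JW}.

\begin{mrem}
The example in Theorem \ref{T1} has nonzero exterior data. We do not know the optimal exponent for the last assertion of Theorem \ref{T3}. Theorem \ref{T4} leaves open the case $p\neq2$, as well as monotonicity in arbitrary epigraphs.
\end{mrem}

Sections 2, 3, 4 and 5 contain the proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}, respectively. Two auxiliary lemmas are proved in the Appendix.

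From now on we normalize $\mu=1$ and take $t_1\geq\frac12$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\section{The proof of Theorem \ref{T1}}

We use two known regularity results. Set
\[
\Tail(u;x_0,r)^{p-1}=r^{sp}\int_{\R^n\setminus B_r(x_0)}|u(y)|^{p-1}K(y-x_0)\,dy .
\]
If $|\cL u|\leq\Lambda$ in $B_r=B_r(x_0)$, then
\begin{equation}\label{int}
r^s[u]_{C^s(B_{r/2})}\leq C\Big[\Big(r^{-n}\int_{B_r}|u|^p\Big)^{\frac1p}+\Tail(u;x_0,r)+(\Lambda r^{sp})^{\frac1{p-1}}\Big].
\end{equation}
This follows from the local boundedness and H\"older estimates of \cite{BLS} for $p\geq2$ and \cite{GL} for $p<2$, which give every exponent below $\min\{1,sp/(p-1)\}$. Next, if $U$ is a bounded $C^{1,1}$ domain, $|\cL u|\leq\Lambda$ in $U$, and $u=0$ outside $U$, then by \cite{IMS}
\begin{equation}\label{bdry}
u\in C(\R^n)\quad\text{and}\quad |u|\leq C\Lambda^{\frac1{p-1}}\dist(\cdot,\R^n\setminus U)^s .
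\end{equation}

Since $G$ is strictly increasing, we also have the \emph{weak comparison principle}: if $\xi=(a-b)^+$ has bounded support and $\langle\cL a-\cL b,\xi\rangle\leq0$, then $\xi=0$.

Strong comparison principles for $\cL$ were obtained under various hypotheses in \cite{J,IMP,BRS,YZ}. We need a quantitative version. As in those papers, the strictness comes from the non-local interaction.

\begin{lem}\label{strong}
Let $g$ be continuous and $0<r\leq1\leq\Lambda$. Let $a,b\in\cX$ satisfy $-\Lambda\leq a\leq b\leq\Lambda$ in $\R^n$, and
\[
\cL a\leq g(a),\quad \cL b\geq g(b),\quad [a]_{C^s},[b]_{C^s}\leq\Lambda\quad\text{in }B_{2r}(x_0).
\]
If the set $S=\{b-a\geq1/\Lambda\}\cap B_\Lambda(x_0)$ has measure at least $1/\Lambda$, then
\[
b(x_0)-a(x_0)\geq c(n,s,p,g,r,\Lambda)>0 .
\]
\end{lem}

\begin{proof}
Let $x_0=0$ and $w=b-a$. Fix a Lipschitz function $\eta$ with $1_{B_{r/2}}\leq\eta\leq1_{B_r}$. For $0<\ve<1/(2\Lambda)$ and $\kappa\geq0$, put
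\[
\xi=(\ve\eta-w-\kappa)^+,\qquad m(\kappa)=\int\xi .
\]
Then $-m'(\kappa)=|\{\xi>0\}|$ a.e., and $w<\ve$ on $\{\xi>0\}$. If $\omega$ is a modulus of continuity of $g$, then
\[
\iint_{\xi(x)>\xi(y)}[G(\delta a)-G(\delta b)]\,\delta\xi\,K\,dxdy=\langle\cL a-\cL b,\xi\rangle\leq\omega(\ve)m(\kappa).
\]
For $\xi(x)>0$ and $y\in S$ we have $\xi(y)=0$ and $\delta a-\delta b\geq1/(2\Lambda)$. These pairs contribute at least $c\,m(\kappa)$.

In the region of integration, $0<\delta\xi\leq\ve\,\delta\eta-\delta w$. The integrand is negative only if $\delta w>0$, and then $\delta w,\delta\xi\leq\ve\,\delta\eta$. In that case its modulus is at most
\[
\begin{cases}
C\ve^p\min\{1,|x-y|^p\}K(x-y),& p\leq2,\\
C\ve^2\min\{1,|x-y|^{2+s(p-2)}\}K(x-y),& p>2.
\end{cases}
\]
Both bounds are integrable in $y$. With $\gamma=\min\{p,2\}>1$ and $\ve$ small, we obtain $m\leq-C\ve^\gamma m'$. Hence
\[
m(\ve/2)\leq C\exp(-c\,\ve^{1-\gamma}).
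\]
If $w(0)\leq\ve/8$, then $w\leq\ve/4$ in a ball of radius $c\,\ve^{1/s}$, so that $m(\ve/2)\geq c\,\ve^{1+n/s}$. This is impossible for small $\ve$.
\end{proof}

In view of \eqref{int}, an ordered sub- and supersolution with bounded right hand sides either coincide in $\R^n$ or are strictly ordered where the equations hold. In particular, for a ball or an annulus $U$, the solution $\omega_U$ of $\cL\omega_U=1$ in $U$, $\omega_U=0$ outside $U$, is positive in $U$.

We call $a\in\cX\cap C(\R^n)$ a \emph{bump of radius $R$} if $0\leq a\leq1$, $a\not\equiv0$, $a=0$ outside $B_R$, and $\cL a$ is bounded with $\cL a\leq f(a)$ in $B_R$. Bumps are produced as follows. Let $\theta\leq1$, and let $g\leq f$ be continuous on $[0,\theta]$ with $g(0)\geq0=g(\theta)$. Extend $g$ by constants, and minimize
\begin{equation}\label{bump}
\frac1{2p}\iint|\delta a|^pK\,dxdy-\int_{B_R}\int_0^{a(x)}g(t)\,dt\,dx
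\end{equation}
among functions vanishing outside $B_R$. A minimizer solves $\cL a=g(a)$ in $B_R$, takes values in $[0,\theta]$ by weak comparison, and is continuous by \eqref{bdry}. It is a bump whenever the minimum is negative. We slide bumps as in \cite{BCN}.

\begin{lem}\label{slide}
Let $0\leq u\leq1$, with $\cL u=f(u)$ and $u>0$ in $\Omega$. Let $a$ be a bump of radius $R$, and let $\Omega_R=\{y\mid\overline{B_R(y)}\subset\Omega\}$. If $a(\cdot-y)\leq u$ for one $y\in\Omega_R$, then this holds for all $y\in\Omega_R$. In that case $u\geq\max a$ in $\Omega_{2R}$.
\end{lem}

\begin{proof}
The set $\Omega_R$ is the epigraph of a continuous function, so it is connected. The set of $y$ with $a(\cdot-y)\leq u$ is closed in $\Omega_R$. For such $y$, Lemma \ref{strong} and the positivity of $u$ give $a(\cdot-y)<u$ on a neighborhood of $\overline{B_R(y)}$. Hence this set is also open.
\end{proof}

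The next lemma is a form of the familiar lower bound for a non-local supersolution by its tail.

\begin{lem}\label{tail}
Let $0\leq z\in\cX$ and $0<\kappa\leq\infty$. If $\cL z\geq0$ in $B_R(x_0)\cap\{z<\kappa\}$, then
\[
z\geq c(n,s,p)\min\{\kappa,\Tail(z;x_0,R)\}\quad\text{a.e. in }B_{R/2}(x_0).
\]
\end{lem}

\begin{proof}
Let $x_0=0$, $a=\ve\,\omega_{B_1}(\cdot/R)$ with $\max a\leq\kappa$, and $\xi=(a-z)^+$. Then $\langle\cL a-\cL z,\xi\rangle\leq\ve^{p-1}R^{-sp}\int\xi$, and the integrand on the left is nonnegative. If $\xi(x)>0$ and $|y|>R$, then $K(x-y)\geq cK(y)$ and
\[
G(\delta a)-G(\delta z)\geq G(z(x))-G(z(x)-z(y))\geq\big(z(y)/2\big)^{p-1}-C\ve^{p-1}.
\]
Therefore $\big(c\Tail(z;0,R)^{p-1}-C\ve^{p-1}\big)\int\xi\leq0$. It follows that $\xi=0$ if $\ve$ is a small multiple of $\min\{\kappa,\Tail(z;0,R)\}$.
\end{proof}

Let $\cC=\{x_n>L|x'|\}$ and $\cC^*=\{x_n>-L|x'|\}$. Condition \eqref{G} gives
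\begin{equation}\label{cones}
x^0+Le_n+\cC\subset\Omega\subset x^0-Le_n+\cC^*\quad\text{for all }x^0\in\partial\Omega .
\end{equation}
In particular, $\dist(x,\partial\Omega)\leq d(x)\leq C(1+\dist(x,\partial\Omega))$ in $\Omega$.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. We show that $u\leq1$.}
Suppose that $m=\sup u>1$, and apply Lemma \ref{tail} to $z=m-u$ with $\kappa=m-1$. Since $z\geq m-1$ outside $\Omega$, \eqref{cones} gives $\Tail(z;x_0,R)\geq c(m-1)$ for every $x_0$ and all large $R$, with $c$ independent of $x_0$. Hence $\inf z>0$, which contradicts the definition of $m$.

\medskip
\emph{Step 2. We bound the decay of $u$ from below.}
After a translation, $\cC\subset\Omega$. For a small $c_0>0$ and $j\geq0$, the balls $B^j=B_{c_02^j}(2^je_n)$ are disjoint and lie in $\cC$. Let $m_j>0$ be the infimum of $u$ on the concentric ball $\frac12B^j$, and put $S_j=\sum_{i\leq j}2^{in}m_i^{p-1}$. Since $\cL u\geq0$ in $\Omega$, Lemma \ref{tail} yields
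\[
2^{jn}m_j^{p-1}\geq c\,S_{j-1}.
\]
Thus $S_j\geq(1+c)S_{j-1}$. Consequently $m_j\geq c\,2^{-j\gamma}$ for some $0<\gamma<n/(p-1)$.

\medskip
\emph{Step 3. We prove the convergence.}
Choose $q$ with $q_*<q<p-1+sp/\gamma$, and a small $t$ with $F(t)\geq t^{q+1}$. By Step 2, $u\geq2t$ on one of the balls $\frac12B^j$, whose radius is $R\geq c\,t^{-1/\gamma}$. Take $\theta=2t$ and $0\leq g\leq f$, with $g=f$ on $[0,t]$ and $g(2t)=0$. If $\eta$ is a standard cut-off function in $B_1$, the value of \eqref{bump} at $t\eta(\cdot/R)$ is at most
\[
Ct^pR^{n-sp}-cF(t)R^n\leq R^n\big(Ct^{p+sp/\gamma}-c\,t^{q+1}\big)<0 .
\]
So there is a bump below $u$. By Lemma \ref{slide}, $m:=\liminf_{d(x)\to\infty}u(x)>0$.

Choose $x^j$ with $d(x^j)\to\infty$ and $u(x^j)\to m$. As in the proof of Lemma \ref{exist}, a subsequence of $u(\cdot+x^j)$ converges locally uniformly to a solution $u_\infty$ in $\R^n$. It satisfies $u_\infty\geq m=u_\infty(0)$. The constant $m$ is a subsolution, so Lemma \ref{strong} gives $u_\infty\equiv m$. Hence $f(m)=0$, that is, $m=1$.

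\medskip
\emph{Step 4. The exponent is optimal.}
Let $q>q_*$ and $\gamma=sp/(q-p+1)$. Then $\gamma(p-1)<n$ and $\gamma q=\gamma(p-1)+sp$. For $b_0=|x|^{-\gamma}$, the distribution $\cL b_0$ is well defined in $\R^n\setminus\{0\}$. It is radial and homogeneous, so it equals $c_\gamma|x|^{-\gamma q}$ for some $c_\gamma\in\R$.

Let $\Omega=2e_n+\cC$ with $L$ large. Put $b=\eta b_0\leq1$, where $0\leq\eta\leq1$ is Lipschitz, equals $1$ on $\frac32e_n+\cC$, and vanishes outside $e_n+\cC$. For $x\in\Omega$, the complement of $\cC$ contains a ball of radius $|x|/L$ inside $B_{5|x|/L}(x)$. Therefore, in $\Omega$,
\[
\cL b-\cL b_0=\int\big[G(b_0(x)-b(y))-G(b_0(x)-b_0(y))\big]K\,dy\geq cL^{sp}|x|^{-\gamma q},
\]
with $c$ independent of $L$. For large $L$ we get $\cL b\geq b^q\geq f(b)$ in $\Omega$.

Choose a nonzero $u_0\in C_0^\infty(\R^n\setminus\overline\Omega)$ with $0\leq u_0\leq b/2$. Lemma \ref{exist} gives a solution with exterior data $u_0$ and $0\leq u\leq b$. It is positive in $\Omega$ by Lemma \ref{strong}, and it tends to $0$ at infinity.
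\end{proof}

\section{The proof of Theorem \ref{T2}}

In this section and the next, $f$ satisfies (a$'$), and every epigraph satisfies \eqref{G} with some constant. Let $\cS(\Omega)$ be the set of solutions of \eqref{P} with $\sup u=1$. We first reduce the problem to two monotone solutions. For the Laplacian, the same reduction is used in \cite{JW}.

\begin{lem}\label{extremal}
The set $\cS(\Omega)$ has a least element $\underline u_\Omega$ and a greatest element $\overline u_\Omega$. Both are nondecreasing with respect to $\Omega$. Both are strictly increasing in $x_n$ in $\Omega$ and tend to $1$ uniformly as $d(x)\to\infty$.
\end{lem}

\begin{proof}
Let $a_R$ minimize \eqref{bump} with $g=f$ and $\theta=1$. Testing with $\eta(\cdot/R)$, where $\eta=1$ on most of $B_1$, shows that the minimum is at most $(-F(1)+o(1))|B_R|$ as $R\to\infty$. Since $F<F(1)$ on $[0,1)$, it follows that $\max a_R\to1$. Also $\max a_R<1$, by Lemma \ref{strong}. Let $\cA_\Omega$ consist of all $a_R(\cdot-y)$ with $R$ large and $y\in\Omega_R$.

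Apply Lemma \ref{exist} with
\[
\cA=\cA_\Omega\cup\bigcup_{\Omega'\subset\Omega}\cS(\Omega'),\qquad\cB=\{1\}.
\]
The resulting solution has supremum $1$ and is positive in $\Omega$ by Lemma \ref{strong}. This gives $\overline u_\Omega$ and its monotonicity in $\Omega$.

We claim that every $u\in\cS(\Omega)$ lies above all members of $\cA_\Omega$. Let $u(x^j)\to1$. Choose a downward translate $\Omega'$ of $\Omega$ that contains $B_4(x)$ for all $x\in\Omega$. Lemma \ref{strong}, applied to $\overline u_{\Omega'}\leq1$, shows that
\[
u\leq\overline u_{\Omega'}\leq1-c(M)\quad\text{on }\{0<d\leq M\},\quad\text{for every }M.
\]
Thus $d(x^j)\to\infty$. The same lemma, applied to $u\leq1$ and combined with \eqref{int}, gives $\inf_{B_R(x^j)}u\to1$ for every $R$. Hence $a_R(\cdot-x^j)\leq u$ for large $j$. Lemma \ref{slide} proves the claim and the uniform convergence.

Now Lemma \ref{exist} with $\cA=\cA_\Omega$ and $\cB=\bigcup_{\Omega'\supset\Omega}\cS(\Omega')$ gives $\underline u_\Omega$ and its monotonicity in $\Omega$. By translation invariance, both extremal solutions satisfy
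\begin{equation}\label{mon}
u(\cdot+e)\geq u\quad\text{whenever }\Omega+e\subset\Omega .
\end{equation}
For $e=\tau e_n$ with $\tau>0$, the inequality is strict in $\Omega$ by Lemma \ref{strong}.
\end{proof}

For a ball $B$, let $Q_B=\R^{2n}\setminus(\R^n\setminus B)^2$ and
\[
D_B(u)=\frac1{2p}\iint_{Q_B}|\delta u|^pK\,dxdy,\qquad E_B(u)=D_B(u)-\int_BF(u)\,dx .
\]
The convexity of $|t|^p$ implies
\begin{equation}\label{sub}
D_B(\min\{a,b\})+D_B(\max\{a,b\})\leq D_B(a)+D_B(b).
\end{equation}
The minimality of monotone solutions goes back to \cite{AAC}; see \cite{CEF} for non-local energies. We give a proof that applies to weak solutions and continuous $f$.

\begin{lem}\label{minimal}
Let $u\in\cS(\Omega)$ be nondecreasing in $x_n$, and continuous in $x_n$ for a.e. $x'$. Then $E_B(u)\leq E_B(z)$ for every measurable $z$ with values in $[0,1]$ that vanishes outside $\Omega$ and equals $u$ outside $B$.
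\end{lem}

\begin{proof}
We may assume that $D_B(z)<\infty$ and, by \eqref{sub}, that $z\geq u$ or $z\leq u$.

In the first case, put $u_\tau=u(\cdot+\tau e_n)$ and $z_\tau=\min\{z,u_\tau\}$, so that $z_0=u$ and $z_\infty=z$. For $0\leq\tau<\tau'\leq\infty$, let $\xi=z_{\tau'}-z_\tau$. The minimum and the maximum of $z_{\tau'}$ and $u_\tau$ are $z_\tau$ and $u_\tau+\xi$. Moreover, $z_\tau=u_\tau$ where $\xi\neq0$. By \eqref{sub}, convexity and the equation for $u_\tau$,
\[
D_B(z_{\tau'})-D_B(z_\tau)\geq D_B(u_\tau+\xi)-D_B(u_\tau)\geq\int_Bf(z_\tau)(z_{\tau'}-z_\tau)\,dx .
\]
Sum over finer and finer partitions of $[0,\infty]$. For a.e. $x$, the map $\tau\mapsto z_\tau(x)$ is monotone and continuous on $[0,\infty]$. So the Riemann sums converge boundedly to $F(z)-F(u)$, which proves the assertion.

In the second case, use $u_\tau=u(\cdot-\tau e_n)$ and $z_\tau=\max\{z,u_\tau\}$. Here $\xi$ vanishes where $u_\tau=0$, so it is again an admissible test function, and the same inequalities hold.
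\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{cones} and Lemma \ref{extremal},
\[
\underline u_{\cC}\big((d(x)-L)e_n\big)\leq u(x)\leq\overline u_{\cC^*}\big((d(x)+L)e_n\big).
\]
It therefore suffices to find $c_1,C_1>0$ such that, for all large $R$,
\begin{equation}\label{claim}
\underline u_{\cC}(2Re_n)\geq T(C_1R^{-sp}),\qquad\overline u_{\cC^*}(Re_n)\leq T(c_1R^{-sp}).
\end{equation}
By Lemma \ref{barrier}, both functions are continuous away from the origin, so Lemma \ref{minimal} applies to them. By \eqref{mon}, they are nondecreasing in every direction of $\cC$.

We treat the two inequalities together. Write $t=T(\sigma)$, and use the following notation:
\[
\begin{array}{c|ccccc}
&\sigma&U&\ell&m&P_j\\\hline
\text{Case 1}&C_1R^{-sp}&\underline u_{\cC}&t&1&(2-2^{-j})Re_n\\
\text{Case 2}&c_1R^{-sp}&-\overline u_{\cC^*}&-t&1-t&(1+2^{-j})Re_n
\end{array}
\]
Let $z=(\ell-U)^+\leq m$ and $M_j=z(P_j)$. Define $\theta\in(0,1)$ by $\theta^{p-1}2^{sp}=\frac12$. We prove by induction that $M_j\leq m\theta^j$. Letting $j\to\infty$ then gives \eqref{claim}.

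Assume the bound for all $i\leq j$. The balls below are centered at the midpoint of $P_j$ and $P_{j+1}$. Let $r_i=c(L)2^{-i}R$ with $c(L)$ small, and write $r=r_j$. The monotonicity in the directions of $\cC$ gives
\[
z\leq M_i\ \text{ in }B_{3r_i}\quad(i\leq j),\qquad z\geq M_{j+1}\ \text{ in }B_{3r}.
\]
By the choice of $\theta$, summing over dyadic annuli yields
\begin{equation}\label{tails}
M_j^{p-1}r^{-sp}+\int_{\R^n\setminus B_{3r}}z(y)^{p-1}K(x-y)\,dy\leq Cm^{p-1}R^{-sp},\quad x\in B_{2r}.
\end{equation}
Take $1_{B_r}\leq\eta\leq1_{B_{2r}}$ with $|\nabla\eta|\leq C/r$, and put
\[
b=\ell-M_j+M_j\eta,\qquad\xi=(b-U)^+1_{B_{3r}} .
\]
Then $0\leq\xi\leq z$, $\xi=z$ in $B_r$, and $\xi=0$ outside $B_{2r}$. In $B=B_{3r}$ we have $U+\xi=\max\{U,b\}$, so $|\delta(U+\xi)|^p\leq|\delta U|^p+|\delta b|^p$ on $B\times B$. For the remaining pairs we use convexity, and the fact that $U+\xi\leq\ell$ where $\xi>0$. This gives
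\begin{equation}\label{cost}
D_B(U+\xi)-D_B(U)\leq CM_j^pr^{n-sp}+\int\xi(x)\int_{\R^n\setminus B}G(\ell-U(y))K\,dydx .
\end{equation}

\emph{Case 1.} By \eqref{tails}, the right hand side of \eqref{cost} is at most $CR^{-sp}M_jr^n$. For large $R$ we have $U\geq t_1$ in $B$, so $F(U+\xi)\geq F(U)$ there. In $B_r$, the definition of $T$ gives $F(U+\xi)-F(U)\geq\sigma z$. Lemma \ref{minimal} now implies
\[
\sigma M_{j+1}\leq CR^{-sp}M_j .
\]
Hence $M_{j+1}\leq\theta M_j$ if $C_1$ is large.

\emph{Case 2.} Write $v=-U$. For large $R$ we have $t\geq t_1\geq\frac12$. Outside $\cC^*$, $G(\ell-U)=-t^{p-1}$. So the right hand side of \eqref{cost} is at most
\[
\big(Cm^{p-1}M_j-cM_{j+1}\big)R^{-sp}r^n .
\]
Where $\xi>0$, we have $F(v)-F(v-\xi)\leq F(v)-F(t)\leq\sigma M_j$. Lemma \ref{minimal} now implies
\[
M_{j+1}\leq C(m^{p-1}+c_1)M_j .
\]
Choose $c_1$ small, and then $R$ so large that $m=1-T(c_1R^{-sp})$ is small. Again $M_{j+1}\leq\theta M_j$.

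All constants are independent of $j$ and $R$, so the induction is complete.
\end{proof}

\section{The proof of Theorem \ref{T3}}

We need a H\"older estimate at the scale of the distance to the boundary. It does not follow from \eqref{int}, because we have no pointwise bound of order $d^{-sp}$ for $f(u)$. Theorem \ref{T2} does give such a bound for the oscillation of $F(u)$. This is enough for the usual replacement and Campanato argument; compare \cite{CM}.

\begin{lem}\label{holder}
Assume (ii), and let $u=\underline u_\Omega$. For every $\alpha\in(0,s)$,
\[
|u(x)-u(y)|\leq C\Big(\frac{|x-y|}{1+d(x)}\Big)^\alpha,\qquad x\in\Omega,\ y\in\R^n .
\]
\end{lem}

\begin{proof}
By Lemma \ref{barrier}, $u\in C^s(\R^n)$. So we only need to consider points $x_0$ with $d(x_0)$ large. Let $R=c\,d(x_0)$, with $c$ so small that $d\geq d(x_0)/2$ in $B_{3R}(x_0)$. Put $U(x)=u(x_0+Rx)$ and $t_*=\inf_{B_3}U$. It suffices to bound $[U]_{C^\alpha(B_{1/2})}$.

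The definition of $T$ gives $F(1)-F(T(\sigma))\leq\sigma$. Since $F$ is nondecreasing near $1$, Theorem \ref{T2} implies
\begin{equation}\label{oscF}
0\leq F(1)-F(t)\leq CR^{-sp}\quad\text{for }t_*\leq t\leq1 .
\end{equation}
Let $\Lambda=\sup_{x\in B_2}\int_{\R^n\setminus B_3}K(x-y)\,dy$. For $B=B_r(\bar x)$ with $\bar x\in B_1$ and $r\leq1$, solve
\[
\cL H=\Lambda\ \text{ in }B,\qquad H=U\ \text{ outside }B .
\]
Weak comparison gives $0\leq H\leq1+\Lambda^{1/(p-1)}\omega_{B_2}$. Testing with $\xi=(t_*-H)^+1_{B_3}$, we find
\[
\Lambda\int\xi\leq-\frac12\iint_{B_3\times B_3}|\delta\xi|^pK+\Lambda\int\xi .
\]
Hence $H\geq t_*$ in $B$. Lemma \ref{minimal}, rescaled, and \eqref{oscF} now yield
\[
D_B(U)\leq D_B(\min\{H,1\})+Cr^n\leq D_B(H)+Cr^n .
\]
With $\Psi(a,b)=\frac1p|a|^p-\frac1p|b|^p-G(b)(a-b)\geq0$, it follows that
\[
\frac12\iint\Psi(\delta U,\delta H)K=D_B(U)-D_B(H)-\Lambda\int(U-H)\leq Cr^n .
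\]
By homogeneity and strict convexity, $|a-b|^p\leq\ve^p|a|^p+C_\ve\Psi(a,b)$ for every $\ve>0$.

Let $U_r$ be the mean of $U$ on $B_r(\bar x)$, and set
\[
e(r)=\Big(r^{-n}\int_{B_r(\bar x)}|U-U_r|^p\Big)^{1/p},\qquad N(r)=\sup_{r'\geq r}\frac{e(r')}{(r')^{\alpha}}<\infty .
\]
Using only the pairs $x\in B$, $y\in B_{2r}(\bar x)\setminus B$, we obtain
\[
\Big(r^{-n}\int_B|U-H|^p\Big)^{1/p}\leq C\ve N(r)r^\alpha+C_\ve r^s .
\]
Since $\alpha(p-1)<sp$, summation over dyadic annuli gives $\Tail(U-U_r;\bar x,r)\leq CN(r)r^\alpha$. Applying \eqref{int} to $H-U_r$, we get, for $\theta\leq\frac12$,
\[
e(\theta r)\leq C\big(\theta^s+\ve\theta^{-n/p}\big)N(r)r^\alpha+C_{\ve,\theta}\,r^s .
\]
Choose first $\theta$ and then $\ve$ so that $(\theta r)^{-\alpha}e(\theta r)\leq\frac12N(r)+C$ for all $r\leq1$. As $N$ is nonincreasing, $N(r)\leq\max\{N(\theta),\frac12N(r)+C\}$ for $r\leq\theta$. Thus $N$ is bounded, uniformly in $\bar x$ and $x_0$. Campanato's theorem finishes the proof.
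\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Under (a) and (b$'$), Theorem \ref{T1} shows that every bounded solution belongs to $\cS(\Omega)$. By Lemma \ref{extremal}, it remains to prove that
\[
u:=\underline u_\Omega\quad\text{and}\quad v:=\overline u_\Omega
\]
coincide. In Steps 1--5 we assume (ii). Steps 1 and 2 turn minimality into an integral inequality for the gap between the level sets. Steps 3 and 4 estimate its positive and negative parts, and Step 5 shows that the gap vanishes. Step 6 deals with (i).

\medskip
\emph{Step 1. The heights of the level sets.}
We may assume that $\varphi(0)=0$. By Lemma \ref{barrier}, $u$ and $v$ are continuous in $\R^n$. For $X=(x',t)\in\R^{n-1}\times(0,1)$, define $h(X)$ and $k(X)$ by
\[
u(x',h(X))=t=v(x',k(X)),
\]
and put $w=h-k\geq0$. The functions $h$ and $k$ are continuous, and increasing in $t$.

Theorem \ref{T2} and the monotonicity of $v$ show that $v(x)\leq u(y)$ whenever $x\in\Omega$ and $d(y)\geq C(1+d(x))$. Hence $h-\varphi\leq C(1+k-\varphi)$. For a parameter $R\geq1$, set
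\[
\rho(X)=1+h(X)-\varphi(x'),\qquad r(X)=R+|x'|+k(X)^+ .
\]
By \eqref{G}, there is $C_0\geq1$, independent of $R$, such that
\begin{equation}\label{linear}
w,\ |h|,\ |k|,\ \rho\ \leq\ C_0\,r .
\end{equation}
Fix $\tau\in(0,1)$ and $\beta\in(1,1+sp)$. For $\lambda>0$, put
\[
\psi=\tau+\lambda r^\beta,\qquad\zeta=(w-\psi)^+,\qquad A_\lambda=\{w>\tau+\lambda r^\beta\}.
\]
By \eqref{linear}, $\lambda r^{\beta-1}\leq C_0$ on $A_\lambda$. Therefore
\begin{equation}\label{poly}
I(\lambda):=\int_{A_\lambda}r^{2\beta}\rho^{-1-sp}\,dX\leq C\lambda^{-N},\qquad N=\frac{2\beta+n-1}{\beta-1}.
\end{equation}
Below, constants may depend on $\tau$, but not on $\lambda$ or $R$. We write $Y=(y',t')$, $z'=x'-y'$ and $\delta g=g(X)-g(Y)$.

\medskip
\emph{Step 2. Moving the level sets.}
Let $0<\ve\leq1/(4+4\beta C_0)$, and put
\[
\tilde h=h-\ve\zeta,\qquad\tilde k=k+\ve\zeta .
\]
Both functions lie between $k$ and $h$. We check that they are nondecreasing in $t$. By \eqref{linear}, $\zeta=(w-\hat\psi)^+$ with $\hat\psi=\tau+\min\{\lambda r^\beta,C_0r\}$, and $\hat\psi$ is a nondecreasing, $\beta C_0$-Lipschitz function of $k$. The monotonicity is then visible from
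\[
\tilde h=\min\{h,(1-\ve)h+\ve k+\ve\hat\psi\},\qquad
\tilde k=\max\{k,(1-\ve)k-\ve\hat\psi+\ve h\}.
\]
So we can define functions $\tilde u$ and $\tilde v$, lying between $u$ and $v$, by
\[
\tilde u(x)>t\iff x_n>\tilde h(x',t),\qquad\tilde v(x)>t\iff x_n>\tilde k(x',t).
\]
Since $r$ is bounded on $A_\lambda$, we have $\tilde u=u$ and $\tilde v=v$ outside some ball $B$. By Fubini's theorem,
\[
\int_B\big(F(\tilde u)-F(u)\big)\,dx=\ve\int f(t)\zeta\,dX=-\int_B\big(F(\tilde v)-F(v)\big)\,dx .
\]
Thus $f$ cancels when we add the two inequalities given by Lemma \ref{minimal}:
\begin{equation}\label{sum}
D_B(u)+D_B(v)\leq D_B(\tilde u)+D_B(\tilde v).
\end{equation}

For $a,b\in[0,1]$, we have
\[
\frac1p\big((a-b)^+\big)^p=(p-1)\iint_{0<t'<t<1}1_{\{a>t\}}1_{\{b\leq t'\}}(t-t')^{p-2}\,dtdt' .
\]
For $z'\neq0$, define
\[
\cK(z',a-b)=\int_a^\infty\int_{-\infty}^bK(z',x_n-y_n)\,dy_ndx_n .
\]
This is finite because $n+sp>2$, and $\partial_a^2\cK(z',a)=K(z',a)$. The pairs $(x,y)\notin Q_B$ contribute equally to $\cK(z',\delta h)$ and $\cK(z',\delta\tilde h)$. Hence
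\[
D_B(u)-D_B(\tilde u)=(p-1)\iint_{t'<t}\big[\cK(z',\delta h)-\cK(z',\delta\tilde h)\big](t-t')^{p-2}\,dXdY .
\]
The positive part of the integrand is integrable, since $D_B(u)<\infty$, and the value $-\infty$ is allowed. The same formula holds for $v$. Moreover,
\[
\cK(z',\delta h)+\cK(z',\delta k)-\cK(z',\delta\tilde h)-\cK(z',\delta\tilde k)=\ve\,\delta\zeta\,(\delta w-\ve\,\delta\zeta)\,\overline K,
\]
where
\begin{equation}\label{Kbar}
\overline K=\int_0^1\!\!\int_0^1K(z',\delta g)\,d\theta_1d\theta_2,\qquad
g=k+\theta_1\ve\zeta+\theta_2(w-\ve\zeta)\in[k,h].
\end{equation}
The function
\[
\Gamma(X,Y)=\delta\zeta\,(\delta w-\ve\,\delta\zeta)\,\overline K\,|t-t'|^{p-2}
\]
is symmetric in $X$ and $Y$. So \eqref{sum} becomes
\begin{equation}\label{key}
\iint_{\zeta(X)>\zeta(Y)}\Gamma^+\,dXdY\leq\iint_{\zeta(X)>\zeta(Y)}\Gamma^-\,dXdY .
\end{equation}

\medskip
\emph{Step 3. The positive part.}
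For a unit ball $B'\subset\R^{n-1}$,
\[
\int_{B'}\big(h(y',t')-\varphi(y')\big)\,dy'=\big|\{y\in\Omega\mid y'\in B',\ u(y)<t'\}\big| .
\]
For $t'\leq\frac12$, the set on the right lies in a ball of fixed radius, by Lemma \ref{extremal} and \eqref{G}. Lemma \ref{strong}, applied to $0\leq u$, gives $u\geq c(\kappa)>0$ at the points of $\Omega$ whose distance from $\partial\Omega$ is at least $\kappa$. By the two-sided ball condition, the remaining points of $\Omega$ in that ball have measure at most $C\kappa$. So the integral tends to $0$ as $t'\to0$, uniformly in $B'$. Consequently, there is $t_\tau>0$ such that
\[
Z=\{y'\mid h(y',t_\tau)-\varphi(y')\leq\tau/2\}
\]
fills at least half of every unit ball.

Let $X\in A_\lambda$, $y'\in Z$, $|z'|\leq\rho(X)$ and $t'<t_\tau$. Then $w(Y)\leq\tau/2$ and $\zeta(Y)=0$. Hence
\[
\delta\zeta=\zeta(X),\qquad\delta w-\ve\,\delta\zeta\geq\tfrac14w(X)\geq\tfrac14\lambda r(X)^\beta .
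\]
By \eqref{G}, $|\delta g|\leq C\rho(X)$ in \eqref{Kbar}, so $\overline K\geq c\rho(X)^{-n-sp}$. The integral of $|t-t'|^{p-2}$ over these $Y$ is at least $c\rho(X)^{n-1}$. We conclude that
\begin{equation}\label{gain}
\iint_{\zeta(X)>\zeta(Y)}\Gamma^+\geq c_\tau\,\mathcal G,\qquad\mathcal G:=\lambda\int\zeta\,r^\beta\rho^{-1-sp}\,dX<\infty,
\end{equation}
with $c_\tau>0$ independent of $\ve$.

\medskip
\emph{Step 4. The negative part.}
Consider a pair with $\zeta(X)>\zeta(Y)$ and $\Gamma<0$. Then $X\in A_\lambda$ and $\delta w<\ve\,\delta\zeta$. Put $\Delta=\psi(Y)-\psi(X)$. Since $\delta\zeta\leq\delta w+\Delta$, we find
\begin{equation}\label{bad}
0<\delta\zeta\leq2\Delta,\qquad0<\ve\,\delta\zeta-\delta w\leq\Delta .
\end{equation}
In particular, $r(Y)>r(X)$. Let $M\geq2(1+C_0)$. We distinguish two cases.

\smallskip
\emph{Case 1: $r(Y)>Mr(X)$.}
For $k\leq g\leq h$, \eqref{linear} gives $r\leq R+|x'|+g^+\leq(1+C_0)r$. Thus $|z'|+|\delta g|\geq r(Y)/2$. Using $\delta\zeta\leq\zeta(X)$ and \eqref{bad}, we get
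\[
\Gamma^-\leq C\lambda\,\zeta(X)\,r(Y)^{\beta-n-sp}|t-t'|^{p-2}.
\]
Now $\int_{\{r(Y)\leq S\}}|t-t'|^{p-2}dY\leq CS^{n-1}$, $\beta<1+sp$, and $\rho\leq C_0r$. So these pairs contribute at most $CM^{\beta-1-sp}\,\mathcal G$, with $C$ independent of $M$ and $\ve$. We fix $M$ so large that this is at most $\frac12c_\tau\mathcal G$. We then fix
\[
\ell=\beta M^{\beta-1}C_0,\qquad\ve=\frac1{4+4\ell}.
\]

\emph{Case 2: $r(X)<r(Y)\leq Mr(X)$.}
Let $\lambda'=M^{-\beta}\lambda$. We have
\[
w(Y)>w(X)-\zeta(X)=\psi(X)\geq\tau+\lambda'r(Y)^\beta,
\]
so both $X$ and $Y$ belong to $A_{\lambda'}$. By the mean value theorem,
\begin{equation}\label{Delta}
\Delta\leq\beta\lambda\big(Mr(X)\big)^{\beta-1}\big(|z'|+(\delta k)^-\big)\leq\ell\big(|z'|+(\delta k)^-\big).
\end{equation}
We claim that
\begin{equation}\label{comp}
c(|z'|+|\delta k|)\leq|z'|+|\delta k+e|\leq C(|z'|+|\delta k|)\quad\text{for }-\Delta\leq e\leq2\ve\Delta .
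\end{equation}
The upper bound is clear. If $\delta k\geq0$, then $|e|\leq\ell|z'|$. If $\delta k<0$, then $\delta k+e\leq\frac12|z'|-\frac12|\delta k|$. In either case the lower bound follows.

By \eqref{bad}, we may use \eqref{comp} with $e=\delta g-\delta k$ for every $g$ in \eqref{Kbar}, including $g=h$. Put $x=(x',h(X))$ and $y=(y',h(Y))$. Then \eqref{linear}, \eqref{Delta} and \eqref{comp} give
\[
|x-y|\leq Cr(X),\qquad\Delta\leq C\lambda r(X)^{\beta-1}|x-y|,\qquad\overline K\leq CK(x-y).
\]
Therefore
\[
\Gamma^-\leq C\lambda^2r(X)^{2\beta-2}|x-y|^{2-n-sp}|t-t'|^{p-2}.
\]
Since $r(X)$ and $r(Y)$ are comparable, this bound is symmetric up to a constant. We may thus relabel each pair so that $t<t'$. The contribution of Case 2 is then at most
\[
C\lambda^2\int_{A_{\lambda'}}r^{2\beta-2}J\,dX,\qquad
J(X)=\int_{\substack{t'>t\\|x-y|\leq Cr(X)}}|x-y|^{2-n-sp}(t'-t)^{p-2}\,dY .
\]

Choose $\alpha\in(0,s)$ with $\alpha(p-1)>sp-1$. This is possible because $s<1$. If $|x-y|\leq S$, Lemma \ref{holder} gives
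\[
t'-t=u(y)-u(x)\leq\min\{1-t,\ C(S/\rho(X))^\alpha\}.
\]
So the shell $S/2<|x-y|\leq S$ contributes at most $CS^{1-sp}\min\{1-t,(S/\rho)^\alpha\}^{p-1}$ to $J$. Summing over dyadic $S$, we obtain $r^{-2}J\leq C\rho^{-1-sp}\,\Theta$, where
\[
\Theta(X)=\Big(\frac\rho r\Big)^2\int_0^{Cr/\rho}\sigma^{-sp}\min\{1-t,\sigma^\alpha\}^{p-1}\,d\sigma .
\]
The integral converges at $0$ by the choice of $\alpha$.

We claim that $\sup\Theta\to0$ as $R\to\infty$. Let $\kappa>0$. We always have $\Theta\leq C\rho/r$, so $\Theta\leq C\kappa$ where $\rho\leq\kappa r$. Where $\rho>\kappa r$, we have $\rho>\kappa R$, and hence $1-t=1-u(x)\to0$ uniformly as $R\to\infty$. Since $\kappa<\rho/r\leq C_0$ there, dominated convergence shows that $\Theta\to0$ uniformly on this set. This proves the claim.

\medskip
\emph{Step 5. The gap vanishes.}
On $A_{2\lambda}$ we have $\zeta\geq\lambda r^\beta$, so $\mathcal G\geq\lambda^2I(2\lambda)$. Combining \eqref{key}, \eqref{gain} and Step 4, we arrive at
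\[
I(2\lambda)\leq\omega(R)\,I(M^{-\beta}\lambda)\quad\text{for all }\lambda>0,
\]
where $\omega(R)=C\sup\Theta\to0$ as $R\to\infty$. Fix $R$ with $\omega(R)(2M^\beta)^N<1$. Iterating and using \eqref{poly}, we get
\[
I(\lambda)\leq C\lambda^{-N}\big[\omega(R)(2M^\beta)^N\big]^j\to0\quad\text{as }j\to\infty .
\]
Hence the open set $A_\lambda$ is empty for every $\lambda>0$, which means that $w\leq\tau$. Since $\tau$ is arbitrary, $w=0$ and $u=v$.

\medskip
\emph{Step 6. Uniformly continuous graphs.}
Assume (i), and let $\tau>0$. Mollification gives a function $\varphi^\tau$, with bounded first and second derivatives, such that $\varphi-\tau\leq\varphi^\tau\leq\varphi$. Its epigraph $\Omega^\tau$ satisfies (ii), and $\Omega\subset\Omega^\tau\subset\Omega-\tau e_n$. By Lemma \ref{extremal} and Step 5,
\[
\overline u_\Omega\leq\overline u_{\Omega^\tau}=\underline u_{\Omega^\tau}\leq\underline u_\Omega(\cdot+\tau e_n).
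\]
Letting $\tau\to0$ at each point of $\Omega$, we obtain $\overline u_\Omega=\underline u_\Omega$. Theorem \ref{T3} is proved.
\end{proof}

\section{The proof of Theorem \ref{T4}}

Let $p=2$ and $n\geq5$, and write $x=(x_1,\bar x)$. Let $\phi(x_1)$ be the first Dirichlet eigenfunction of the fractional Laplacian on $(-1,1)$, extended by zero, with $\max\phi=1$. It is smooth and positive in $(-1,1)$, where $\phi\leq C(1-x_1^2)^s$. As a function on $\R^n$, it satisfies $\cL\phi=\lambda\phi$ in the slab $S=\{|x_1|<1\}$, for some $\lambda>0$.

Choose a smooth concave $f$ with $f(t)=\lambda t$ on $[0,\frac12]$ and $f(1)=0$. Then (a)--(c) hold, and $f(t)\leq\lambda t$.

\medskip
\emph{Step 1. A supersolution in the slab.}
The function $g(\bar x)=(1+|\bar x|^2)^{-(n-3)/2}$ is superharmonic in $\R^{n-1}$. For $x\in S$,
\[
(\cL-\lambda)(\phi g)(x)=P.V.\int\phi(y_1)\big(g(\bar x)-g(\bar y)\big)K(x-y)\,dy .
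\]
Each sphere $|\bar y-\bar x|=r$ contributes a nonnegative amount, and $g(\bar y)\leq g(\bar x)/2$ when $r\geq4(1+|\bar x|)$. Hence the integral is at least $c(1+|x|)^{2-n-2s}$.

The function $\eta=(1+|x|^2)^{-n}$ satisfies $\eta+|\cL\eta|\leq C(1+|x|)^{-n-2s}$. So $V=C\phi g+\eta$ satisfies $\cL V\geq\lambda V$ in $S$ if $C$ is large. For $A>0$, put
\[
W(x)=A\sum_{j\in\mathbb Z}(1+|j|)^{1/2}\,V(x-je_n).
\]
Since $n-3\geq2$, the series converges locally uniformly, in $W^{s,2}_{loc}$, and in $L^1((1+|x|)^{-n-2s}dx)$. Thus $\cL W\geq\lambda W$ in $S$. Moreover,
\begin{equation}\label{W}
W(x)\geq cA(1+|x_n|)^{1/2}(1+|x'|)^{-2n},\qquad\lim_{R\to\infty}W(Re_2)=0 .
\end{equation}

\medskip
\emph{Step 2. The domain.}
Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,0]$, $\chi'<0$ on $(0,1)$, and $\chi=0$ on $[1,\infty)$. Put
\[
m(x_1)=\frac{1-x_1^2}{1+x_1^2},\qquad\sigma=\tanh x_n,\qquad\rho=10+\log(1+x_n^2),
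\]
and define
\[
H_0=m(x_1)+2\sigma\chi(|x'|-\rho),\qquad H=H_0-\ve(1-\sigma)e^{-|x'|^2},\qquad\Omega=\{H>0\}.
\]
We have $\partial_nH_0\geq2(1-\sigma^2)\chi$, so $\partial_nH>0$. Also, $H$ changes sign on every vertical line. Hence $\Omega$ is the epigraph of a smooth function.

We claim that $|H_0|+|\nabla H_0|\geq c>0$. Otherwise both terms tend to zero along some sequence. The horizontal gradient of $H_0$ is the sum of $m'e_1$ and $2\sigma\chi'\,x'/|x'|$. When $\sigma\geq0$, these two vectors have nonnegative inner product. When $\sigma<0$, $H_0\to0$ forces $|x_1|\leq1+o(1)$, while $|x'|\geq10$ wherever $\chi'\neq0$; so they are uniformly transversal. In both cases $m'\to0$ and $\sigma\chi'\to0$. The first limit gives $|m|\to1$, and hence $2|\sigma|\chi\to1$. The second then gives $\chi\to1$ and $|\sigma|\to\frac12$. But now $\partial_nH_0\geq\frac32-o(1)$, a contradiction.

For small $\ve>0$, it follows that $|\nabla H|\geq c$ on $\partial\Omega$. Since $D^2H$ is bounded, $\Omega$ satisfies the uniform two-sided ball condition.

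By \eqref{W}, $W\geq1$ on $P=\{|x'|\leq\rho+1\}$ if $A$ is large. Clearly $\Omega\setminus P\subset S$. On $S\setminus(\Omega\cup P)$ we have $1-x_1^2\leq4\ve e^{-|x'|^2}$, and so $\phi\leq W$ there if $A$ is large. Therefore
\begin{equation}\label{incl}
\{\phi>W\}\subset\Omega\subset S\cup\{W\geq1\}.
\end{equation}

\medskip
\emph{Step 3. The solutions.}
For $0<\kappa\leq\frac12$, put
\[
a=(\kappa\phi-W)^+,\qquad b=\min\{1,\kappa\phi+W\}.
\]
By \eqref{incl}, $a$ vanishes outside $\Omega$, and both $\{a>0\}$ and $\Omega\cap\{b<1\}$ lie in $S$. Hence
\begin{align*}
\cL a&\leq\cL(\kappa\phi-W)\leq\lambda a=f(a)&&\text{in }\{a>0\},\\
\cL b&\geq\cL(\kappa\phi+W)\geq\lambda b\geq f(b)&&\text{in }\Omega\cap\{b<1\}.
\end{align*}
Lemma \ref{exist} gives a solution $u_\kappa$ that vanishes outside $\Omega$ and satisfies $a\leq u_\kappa\leq b$. By \eqref{W},
\[
u_\kappa(Re_2)\to\kappa\phi(0)\quad\text{as }R\to\infty .
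\]
So these solutions are nonzero and pairwise distinct. They are positive in $\Omega$ by Lemma \ref{strong}, and they belong to $C^s(\R^n)$ by Lemma \ref{barrier}. They are smooth in $\Omega$ by the interior Schauder estimates for the fractional Laplacian. Theorem \ref{T4} is proved. \qed

\section{Appendix}

Here $\Omega$ is any continuous epigraph, and $f\in C([0,1])$ satisfies $f(0)\geq0=f(1)$. The first lemma is the method of sub- and supersolutions, in a form that needs no Lipschitz condition on $f$.

\begin{lem}\label{exist}
Let $\cA,\cB\subset\cX$ be nonempty families with $0\leq a\leq b\leq1$ for all $a\in\cA$ and $b\in\cB$. Assume that each $a$ is lower semi-continuous in $\Omega$, that each $b$ is upper semi-continuous in $\Omega$, and that
\[
\cL a\leq f(a)\ \text{ in }\Omega\cap\{a>0\},\qquad\cL b\geq f(b)\ \text{ in }\Omega\cap\{b<1\}.
\]
Assume also that all members of $\cA$ equal the same function $u_0$ outside $\Omega$. Then there is $u\in\cX$ with $\cL u=f(u)$ in $\Omega$, $u=u_0$ outside $\Omega$, and $a\leq u\leq b$ for all $a\in\cA$ and $b\in\cB$.
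\end{lem}

\begin{proof}
By Lindel\"of's theorem, there are sequences $a_i\in\cA$ and $b_i\in\cB$ with $\sup a_i=\sup\cA$ and $\inf b_i=\inf\cB$ in $\Omega$. Let $a^j=\max_{i\leq j}a_i$ and $b^j=\min_{i\leq j}b_i$. Extend $f$ by constants, and set
\[
g_j(x,t)=\begin{cases}
\max_{[t,a^j(x)]}f,&t<a^j(x),\\
f(t),&a^j(x)\leq t\leq b^j(x),\\
\min_{[b^j(x),t]}f,&t>b^j(x).
\end{cases}
\]
This function is bounded, measurable in $x$ and continuous in $t$. Direct minimization gives $u_j$ with $\cL u_j=g_j(x,u_j)$ in $\Omega\cap B_j$ and $u_j=a^j$ elsewhere.

Since $g_j\geq0$ for $t<0$ and $g_j\leq0$ for $t>1$, weak comparison gives $0\leq u_j\leq1$. Let $i\leq j$. Where $u_j<a_i$, we have $a_i>0$ and $g_j(x,u_j)\geq f(a_i)$. Testing with $(a_i-u_j)^+$ shows that $u_j\geq a_i$. In the same way, $u_j\leq b_i$. Thus $\cL u_j=f(u_j)$ in $\Omega\cap B_j$.

By \eqref{int}, a subsequence of $u_j$ converges locally uniformly in $\Omega$, and hence a.e. in $\R^n$, to a function $u$. Testing with $\eta^p(u_j-a_1)$, where $\eta\in C_0^\infty(\R^n)$ is nonnegative, gives the usual Caccioppoli bound for $u_j$ in $W^{s,p}_{loc}(\R^n)$. So $u\in\cX$. For every ball $B$, the functions $G(\delta u_j)K^{(p-1)/p}$ are bounded in $L^{p/(p-1)}(Q_B)$ and converge a.e., hence weakly. We can therefore pass to the limit in the equation.
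\end{proof}

\begin{lem}\label{barrier}
Let $0\leq u\leq1$ solve \eqref{P}. If $B_r(x_0)\cap\Omega=\emptyset$, then
\[
u(x)\leq C\big((|x-x_0|-r)^+\big)^s,
\]
where $C$ depends only on $n$, $s$, $p$, $r$ and $\max|f|$. If $\Omega$ satisfies a uniform exterior ball condition, then $u\in C^s(\R^n)$.
\end{lem}

\begin{proof}
Let $x_0=0$ and $U=B_{4r}\setminus\overline{B_r}$. Take a Lipschitz function $0\leq\eta\leq1$ that vanishes in $B_{5r/2}$ and equals $1$ outside $B_{3r}$. Put $b=M\omega_U+\eta$. In $B_{2r}\setminus\overline{B_r}$,
\[
\cL b=M^{p-1}\cL(\omega_U+\eta/M)\geq M^{p-1}(1-o(1))\quad\text{as }M\to\infty .
\]
For large $M$, we thus have $\cL b\geq\max|f|$ there, and $b\geq1$ outside $B_{2r}$. Weak comparison gives $u\leq b$, and \eqref{bdry} gives the first assertion.

Under a uniform exterior ball condition, it follows that $u\leq C\dist(\cdot,\R^n\setminus\Omega)^s$. Let $x\in\Omega$ and $r=\min\{1,\dist(x,\partial\Omega)\}$. Then $u(y)\leq C(r+|x-y|)^s$ for all $y$. So the right hand side of \eqref{int} in $B_r(x)$ is at most $Cr^s$. This bounds $|u(x)-u(y)|/|x-y|^s$ when $|x-y|<r/2$. When $|x-y|\geq r/2$, the bound follows directly from the pointwise estimate.
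\end{proof}

\end{document}
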